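\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large Third order superintegrability in polar coordinates\\[3pt] from a single separated equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the classification of classical and quantum systems in $E_2$ that separate in polar coordinates and have an independent integral of order three. The determining equations are replaced by one scalar equation in separated form, which is solved by hand. The radial and classical theorems of Tremblay and Winternitz are recovered in full. Their quantum list needs two corrections: two families with a Coulomb term must be added, and the nondegenerate Weierstrass potentials must be removed.
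\end{abstract}

\section{Introduction}

Our aim is a simple and complete determination of the systems
\begin{align}
H&=\tfrac12(p_1^2+p_2^2)+V,\qquad V=R(r)+\frac{S(\theta)}{r^2},\\
X&=L^2+2S(\theta),\\
Y&=\sum_{i+j+k=3}A_{ijk}\{L^i,p_1^jp_2^k\}+\{g_1,p_1\}+\{g_2,p_2\}\label{Y}
\end{align}
in which $Y$ is an integral of motion independent of $H$ and $X$. Here $L=xp_2-yp_1$, and the braces are anticommutators. Classical mechanics is the case $\hbar=0$, with Poisson brackets in place of commutators. The problem is local: all functions are real analytic on a sector $r_1<r<r_2$, $\theta_1<\theta<\theta_2$. Potentials are listed up to rotations and additive constants.

The leading part of any integral is a polynomial in $p_1,p_2,L$. So the integrals (\ref{Y}) are just the Hermitian integrals of order at most three that are odd under time reversal. If the leading part of $Y$ is not rotation invariant, it is independent of $p^2$ and $L^2$, and $Y$ is independent of $H$ and $X$. If $[X,Y]=0$, then $Y$ is dependent. Indeed, the leading part of $Y^2$ is then even and rotation invariant, hence a polynomial in $p^2$ and $L^2$, and by descent on the order $Y^2$ is a polynomial in $H$ and $X$.

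The classification is due to Tremblay and Winternitz \cite{TW}, following \cite{GW,G}. They start from four partial differential equations, exclude six possible radial terms one at a time, and arrive at seven coupled angular equations, whose solution they largely report without proof. Higher orders are considered in \cite{EWY}. The closest work in method is that of Berntson, Marquette and Miller \cite{BMM}, based on the canonical form of \cite{KKM}. They treat $H$ and $X$ as parameters, obtain two coupled equations for two functions, and rederive the Painlev\'e case with $R=0$ assumed. Our equation (\ref{master}) has the form of their second equation with one function set to zero. The new point is that a symmetric ordering removes that function and the other equation altogether. The angular problem then becomes a triangular system for a single operator.

We prove Theorems 1 and 2 of \cite{TW} at full strength. Theorem 3 of \cite{TW}, the quantum list, is false as printed, and we prove the corrected statement. It omits the potentials (\ref{new}) below, and it includes Weierstrass potentials that have no independent third order integral. The angular parts in (\ref{new}) are Wronskian potentials of Berest--Lutsenko type \cite{BL}, with the angle halved. Such potentials are known to be superintegrable with an oscillator term \cite{BCh}, but to our knowledge these third order Coulomb systems have not been recorded.

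Section 4 borrows some standard ideas: polynomial solutions of the equation for squared eigenfunctions \cite{BC,GD}, and the removal of a double point of a spectral curve by a Darboux transformation \cite{Crum,EK}. Angular ladder operators and their norm polynomials are studied in \cite{MP}. The only deeper result we quote is Okamoto's theorem, which translates our last equation into the sixth Painlev\'e equation. An equivalent result \cite{CS} is quoted for the same purpose in \cite{TW}.

Section 2 derives the determining equation. Sections 3 and 4 find the radial and angular terms. The classification is stated in Section 5.

\section{The determining equation of a third order integral}

Put $\eps=\hbar^2/4$, $t=\log r$, $\rho=1/r$, $D=\rho\partial_\rho=-\partial_t$ and $\partial=\partial_\theta$. A prime denotes $\partial$. Let $E$ and $\xi$ be indeterminates, which will stand for $2H$ and $X$, and define
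\begin{align*}
\cS&=2S\partial^2+S'\partial,& \cA&=\eps\partial^4+\xi\partial^2-\cS,\\
\cR&=2R\partial_\rho^2+R_\rho\partial_\rho,& \cB&=\eps D^4-\xi D^2+E\partial_\rho^2-\cR .
\end{align*}

\begin{proposition}\label{prop}
Every integral (\ref{Y}) gives a real solution $\Phi=\Phi_0+E\Phi_1+\xi\Phi_2$, with $\Phi_j=\Phi_j(\rho,\theta)$, of
\begin{equation}\label{master}
\cA\Phi=\cB\Phi ,
\end{equation}
and every such solution gives an integral. In both directions the cubic part of $Y$ is $\Psi_tp_t-\Psi_\theta L$, where $\Psi=p^2\Phi_1+L^2\Phi_2$. If the solution given by $Y$ is independent of $\rho$, then $[X,Y]=0$.
\end{proposition}

\begin{proof}
Let $N=p_t^2+r^2(2R-E)$ and $C=N+X=r^2(2H-E)$. Write $A\circ B=\frac12(AB+BA)$ and $\delta_AB=\frac i\hbar[A,B]$. Since $[N,X]=0$, the operations $N\circ$, $X\circ$, $\delta_N$, $\delta_X$ commute. For a function $\phi$, direct calculation gives
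\[
\delta_X\phi=2\phi'\circ L,\qquad \delta_X^2\phi=4(\eps\phi''''+X\circ\phi''-\cS\phi),
\]
and likewise for $N$ in the variable $t$. Let $\xi$ act as $X\circ$, so that $N\circ=C\circ{}-\xi$. Then, for any polynomial $F$ in $E,\xi$ with function coefficients,
\begin{equation}\label{squares}
\delta_X^2F=4\cA F,\qquad \delta_N^2F=4\cB F+4C\circ F_{tt}.
\end{equation}
Write $A\equiv B$ if $A-B=C\circ Z$ for a differential operator $Z$ polynomial in $E$. A nonzero $C\circ Z$ has order at least two in $p_t$, and it depends on $E$.

Let $Y$ be an integral. Its adjoint for the measure $dt\,d\theta$ is $Y^\dagger=r^2Yr^{-2}$, and $CY=Y^\dagger C$. Hence $Y_s=\frac12(Y+Y^\dagger)$ satisfies $\delta_CY_s\equiv0$. (Classically $Y_s=Y$, and $\delta_CY$ is a multiple of $C$.) Dividing the cubic part of $Y_s$ by $p_t^2+L^2$, we can write
\[
Y_s=C\circ Z_1+X\circ Z_2+Z_3 ,
\]
where each $Z_j$ has the form $\phi_1\circ p_t+\phi_2\circ L$. No terms of even order occur, because $Y_s$ is Hermitian and odd. Only $Z_3$ involves $E$, and it is affine in $E$. Integrating the coefficients, we get $Y_s\equiv\delta_NF+\delta_XG$ with $F,G$ affine in $(E,\xi)$. By (\ref{squares}),
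\[
0\equiv\delta_CY_s\equiv4(\cB F+\cA G)+4\big((F+G)_{t\theta}\circ p_t\big)\circ L .
\]
The right side has order at most one in $p_t$, so it vanishes. The terms with $p_t$ give $(F+G)_{t\theta}=0$. We may add a function of $\theta$ to $F$ and a function of $t$ to $G$, so we may take $G=-F$. The remaining terms then give (\ref{master}) for $\Phi=2F$, and $Y_s\equiv\frac12(\delta_N-\delta_X)\Phi$.

If $\Phi_\rho=0$, then $\delta_XY_s\equiv-2\cA\Phi=-2\cB\Phi=0$. Since $\delta_XY_s$ is independent of $E$, it vanishes. As $X$ commutes with $r$, the operators $[X,Y_s]$ and $[X,Y]$ have the same leading part, so $[X,Y]=0$.

Conversely, let $\Phi$ solve (\ref{master}) and put $A=\frac12(\delta_N-\delta_X)\Phi$. By (\ref{squares}), $\delta_CA=2C\circ\Phi_{tt}$. Classically this says that $A|_{E=2H}$ is an integral. In quantum mechanics it reads
\[
C(A+i\hbar\Phi_{tt})=(A-i\hbar\Phi_{tt})C.
\]
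Write $A+i\hbar\Phi_{tt}=Y_0+EY_1$. Substituting $2H$ for $E$ on the right of each term of the identity gives $[H,Y_0+2Y_1H]=0$. The Hermitian part of $Y_0+2Y_1H$ is the required integral.
\end{proof}

Adding $c_0+c_2\rho^2$ to $R$ and subtracting $c_2$ from $S$ only shifts $E$ and $\xi$. We use this freedom to normalize $R$.

Call a real combination of $\cos n\theta$ and $\sin n\theta$ an \emph{$n$th harmonic}, and put $\Delta=D^2+\partial^2$. The coefficients of $E^2$, $E\xi$, $\xi^2$ in (\ref{master}) give $\Phi_{1,\rho\rho}=0$, $\Phi_{2,\rho\rho}=\Delta\Phi_1$, $\Delta\Phi_2=0$. Up to irrelevant constants, therefore,
\begin{equation}\label{top}
\Phi_1=f\rho+h,\qquad \Phi_2=-\tfrac43f_3\rho^3+\tfrac12h''\rho^2+\gamma\rho+d\theta .
\end{equation}
Here $f=f_1+f_3$ and $h=h_2+h_0\theta$, where $f_1,\gamma$ are first harmonics, $h_2$ is a second, $f_3$ is a third, and $h_0,d$ are constants. The data $f,h,\gamma,d$ give the terms of degree $0,1,2,3$ in $L$ in the cubic part of $Y$. That part is rotation invariant only if $f=h_2=\gamma=0$. The coefficient of $E$ in (\ref{master}) gives
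\begin{equation}\label{Phi0}
\Phi_0=fU+(\text{a cubic in }\rho),\qquad U=\textstyle\int R\,d\rho ,
\end{equation}
and the cubic has degree at most two if $f=0$.

When $R=a\rho$, we can thus write
\[
\Phi=u_3\rho^3+u_2\rho^2+(u_1+Ef)\rho+u_0+Eh ,
\]
where the $u_n(\theta)$ are affine in $\xi$ and independent of $E$. Put
\[
\lambda_n=\eps n^4-\xi n^2,\qquad K_n=\cA-\lambda_n=\xi(\partial^2+n^2)+\eps(\partial^4-n^4)-\cS .
\]
The $K_n$ commute with each other. Since $\cB\rho^n=\lambda_n\rho^n-an(2n-1)\rho^{n-1}+En(n-1)\rho^{n-2}$, equation (\ref{master}) becomes
\begin{gather}
K_3u_3=0,\quad K_2u_2=-15au_3,\quad K_1u_1=-6au_2,\quad K_0u_0=-au_1,\label{chain}\\
K_1f=6u_3,\qquad K_0h=2u_2-af.\label{chainE}
\end{gather}

\section{The radial term}

\begin{theorem}\label{radial}
Suppose $\Phi_\rho\ne0$. This holds if $Y$ is independent of $H$ and $X$, and it holds if the cubic part of $Y$ is not a combination of $L^3$ and $Lp^2$. Then either $R=a/r$, where $a$ may vanish, or $R=br^2$ with $b\neq0$. In the second case $\Phi=u_2\rho^2+u_0+Eh$, so the cubic part of $Y$ contains only $L^3$ and the $Lp_ip_j$.
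\end{theorem}

\begin{proof}
(i) Let $f=0$, so that $\Phi=u_2\rho^2+u_1\rho+u_0+Eh$. By (\ref{master}), $\cR\Phi$ is a polynomial in $\rho$ of degree at most that of $\Phi$. If $u_2=0$, then $\cR\Phi=u_1R_\rho$, so $R$ is a quadratic, normalized to $a\rho$. If $u_2\neq0$, integrate the identity $(R\Phi_\rho^2)_\rho=\Phi_\rho\,\cR\Phi$ at fixed $\theta,\xi$. After normalization we get
\[
R=a\rho+b(\rho-\rho_0)^{-2}.
\]
Suppose $b\ne0$. The second term contributes $-2b\,\Phi_\rho(\rho_0)(\rho-\rho_0)^{-3}$ to the polynomial $\cR\Phi$, so this contribution vanishes. Thus $u_1=-2\rho_0u_2$, and (\ref{chain}) holds with $u_3=0$. From $K_2u_2=0$ and $K_1u_1=-6au_2$ we get $\rho_0(\lambda_2-\lambda_1)=3a$. Since $\lambda_2-\lambda_1$ depends on $\xi$, we have $\rho_0=a=0$ and $u_1=0$.

(ii) Let $f\neq0$. By (\ref{Phi0}), the coefficient of $\xi$ in (\ref{master}) says that $fD^2U+f''U+\cR\Phi_2$ is a cubic in $\rho$. Separate the third or the first harmonic and differentiate in $\rho$. We find that
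\begin{equation}\label{lin}
\rho^2R_{\rho\rho}+7\rho R_\rho+8R\qquad\text{or}\qquad(\rho^2+c)R_{\rho\rho}+3\rho R_\rho
\end{equation}
is a quadratic, where $c$ is a constant. Hence $R$ continues analytically in $\rho$. At a finite singular point $\rho_0$ it behaves like $\rho^{-4}$, $\rho^{-2}$ or $\log\rho$ if $\rho_0=0$, and like $(\rho-\rho_0)^{-1/2}$ if $\rho_0^2=-c\ne0$.

Now take the terms of (\ref{master}) free of $E$ and $\xi$, at a point where $f(\theta)\ne0$. Since $\cR U=3RR_\rho$, they express
\[
3RR_\rho-\eps D^4U
\]
as a combination of $1,U,R,R_\rho$ with polynomial coefficients. So this quantity is $O(R_\rho)$ near a singular point. That is impossible. At $\rho_0=0$ we have $D^4U=O(R_\rho)$ while $R\to\infty$. At $\rho_0\neq0$ the three functions $R_\rho$, $RR_\rho$, $D^4U$ have the distinct exponents $-\frac32,-2,-\frac72$.

Thus $R$ is entire. Infinity is a regular singular point of (\ref{lin}), so $R$ is a polynomial, and (\ref{lin}) bounds its degree by two. After normalization $R=a\rho$.
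\end{proof}

\section{The angular term}

\subsection{Equations common to all cases}

We say that $S$ is \emph{of type $n$} if, after a rotation,
\[
S=\frac{\alpha+\beta\cos n\theta}{\sin^2n\theta}.
\]
Let $T'=S$. Three elementary facts will be used repeatedly.

(a) For an $n$th harmonic $g\neq0$ we have $g'\,\cS g=(Sg'^2)'$ and $\cS g=(\partial^2+n^2)(g'T)$. In particular, $S$ is of type $n$ exactly when $\cS g$ is constant for some such $g$.

(b) Let $u\ne0$ be polynomial in $\xi$, with $K_nu=0$ and $n\ge1$. Then the leading coefficient of $u$ is an $n$th harmonic. If $u$ is independent of $\xi$, then also $\cS u=0$, so $S=\alpha/u'^2$.

(c) The expression
\[
I_n(u)=\eps(2u'u'''-u''^2)+(\xi-2S)u'^2-\lambda_nu^2
\]
satisfies $I_n(u)'=2u'K_nu$.

Put $\zeta=\xi-\eps$, so that $K_1=K_0+\zeta$. For $\Gamma=\zeta\gamma+v$, the equation $K_1\Gamma=0$ means
\begin{equation}\label{Gamma}
\gamma''+\gamma=0,\qquad v''+v=\cS\gamma,\qquad \eps(v''''+v'')=\cS v .
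\end{equation}
If it holds and $\gamma\ne0$, then $I_1(\Gamma)$ is a cubic in $\zeta$ with constant coefficients.

The equation $K_0\chi=0$ involves only $\Omega=\chi'$. If $\Omega$ is polynomial in $\xi$, its leading coefficient is constant. We call such an $\Omega$ a \emph{resolvent} of degree $\ell$ if it is monic of degree $\ell$. Then
\begin{equation}\label{q}
q(\xi)=I_0(\chi)=\eps(2\Omega\Omega''-\Omega'^2)+(\xi-2S)\Omega^2
\end{equation}
is monic of degree $2\ell+1$, with constant coefficients.

In quantum mechanics we may rescale $S$ and $\xi$ so that $\hbar=1$. Consider then
\begin{equation}\label{sch}
\psi''=(2S-k^2)\psi .
\end{equation}
Suppose that $(\cA+\mu^2/4)u=0$ at $\xi=k^2+\mu/2$. Differentiating twice shows that $\psi\mapsto u'\psi'-\frac12(u''+\mu u)\psi$ takes solutions of (\ref{sch}) to solutions with $k^2+\mu$ in place of $k^2$. On $(\psi,\psi')$ this map has the matrix
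\begin{equation}\label{matrix}
\begin{pmatrix}-\frac12(u''+\mu u)&u'\\[2pt](2S-k^2)u'-\frac12(u'''+\mu u')&\frac12(u''-\mu u)\end{pmatrix}.
\end{equation}
Taking $u=\Gamma$ and $\mu=2k+1$, so that $\zeta=(k+\frac12)^2$, gives a matrix $M(k)$. It raises $k$ to $k+1$, and $\det M=I_1(\Gamma)$. Taking $u'=\Omega$ and $\mu=0$ gives a traceless matrix $P(k)$. It preserves $k$, and $\det P=q(k^2)$.

\begin{lemma}\label{ladder}
Let $\hbar=1$. Suppose that (\ref{Gamma}) holds with $\gamma\ne0$ and that $\Omega$ is a resolvent. Then $q(k^2)=\omega(k)^2$ for a monic odd polynomial $\omega$, and
\begin{equation}\label{inter}
\omega(k)\,P(k+1)M(k)=\omega(k+1)\,M(k)P(k).
\end{equation}
\end{lemma}

\begin{proof}
A traceless matrix that maps the solutions of (\ref{sch}) to themselves has the form (\ref{matrix}), with $\mu=0$ and $K_0u=0$. If it is polynomial in $k$, the leading coefficient of $u'$ is constant. So the matrix vanishes if $u'$ vanishes at one point $\theta_0$ for all $k$. Any two such matrices are therefore proportional over $\mathbb C(k)$.

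Apply this to $P(k)$ and $(\operatorname{adj}M)P(k+1)M$. We get $P(k+1)M=\kappa(k)MP(k)$ with $\kappa$ rational. Both products have upper right entry $-\gamma k^{2\ell+3}+\cdots$, so $\kappa(\infty)=1$. Taking determinants gives $q((k+1)^2)=\kappa^2q(k^2)$. The zeros of odd order of $q(k^2)$ thus form a finite set invariant under $k\mapsto k+1$, so there are none. Hence $q(k^2)=\omega^2$ and $\kappa=\omega(k+1)/\omega(k)$.
\end{proof}

The next lemma involves the two families
\begin{equation}\label{tau}
\begin{gathered}
S=-\hbar^2(\log\tau)'',\\
\tau=\sin^3\tfrac\theta2+\eta\cos^3\tfrac\theta2\ \ (\eta\ne0)\qquad\text{or}\qquad\tau=\sin(2\theta+\varphi)-2\sin\theta\ \ (\sin\varphi\ne0).
\end{gathered}
\end{equation}

\begin{lemma}\label{key}
Let $\Theta$ and $\Gamma=K_0\Theta\ne0$ be affine in $\xi$, with $K_1\Gamma=0$. Then either $S$ is of type $1$, or $\hbar\ne0$, $\Theta$ depends on $\xi$, and $S$ is a rotation of (\ref{tau}). Conversely, each of these $S$ admits such a $\Theta$, with $\gamma\neq0$ in $\Gamma=\zeta\gamma+v$.
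\end{lemma}

\begin{proof}
If $\gamma=0$ or $v'=0$, then $S$ is of type 1, by (\ref{Gamma}) and (a). Assume that neither holds. The function $\chi=K_1\Theta=\zeta\Theta+\Gamma$ satisfies $K_0\chi=0$, and $\chi'=v'$ at $\zeta=0$. Cancel from $\chi'$ all factors independent of $\theta$. This gives a resolvent $\Omega$ that does not vanish identically for any value of $\xi$, and that equals a nonzero multiple of $v'$ at $\xi=\eps$. Its degree is $\ell\le2$, and $\ell\le1$ if $\Theta$ is independent of $\xi$.

If $\hbar=0$, then $2S$ is a root of $q$ by (\ref{q}), so $S$ is constant. Then (\ref{Gamma}) gives $Sv''=0$ and $v''+v=-2S\gamma$, which force $S=0$. From now on let $\hbar=1$.

\emph{The roots of $\omega$.} The matrices $M(-\frac12)$ and $P(\frac12)=P(-\frac12)$ are proportional, and $P^2=-\omega^2$. Since $\omega$ is odd, (\ref{inter}) at $k=-\frac12$ gives $\omega(\frac12)=0$. Consequently $I_1(\Gamma)$ vanishes at $\zeta=0$, and
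\[
\omega=k(k^2-\tfrac14)\qquad\text{or}\qquad\omega=k(k^2-\tfrac14)(k^2-\nu^2),\quad\operatorname{Re}\nu\ge0 .
\]
In the second case $\nu=1$ or $\nu=\frac32$. Otherwise $\omega(k+1)$ is nonzero at $k=0,\frac12,\nu$. By (\ref{inter}), $k(k-\frac12)(k-\nu)$ then divides $MP$. So it divides $(\det M)P$, and hence $\det M$, because $P$ never vanishes. On $\operatorname{Re}k\ge0$ the function $\zeta=(k+\frac12)^2$ is univalent and nonzero. The cubic $I_1(\Gamma)$ would thus have three roots, counted with multiplicity, besides $\zeta=0$.

\emph{Removing the double roots of $q$.} Let $\xi_0$ be a double root, starting with $\xi_0=\frac14$. By (\ref{q}), $\Omega|_{\xi_0}=\pm\psi_0^2$, where $\psi_0$ is a real solution of (\ref{sch}) at $k^2=\xi_0$. The Darboux map $\psi\mapsto\psi'-\psi\psi_0'/\psi_0$ replaces $S$ by $S-(\log\psi_0)''$ and multiplies Wronskians by $k^2-\xi_0$. Apply it to the solutions $\Omega^{1/2}\exp(\pm i\omega\int d\theta/\Omega)$ of (\ref{sch}), whose product is $\Omega$. The product of their images is
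\[
\frac{(\frac12\Omega'-\Omega\psi_0'/\psi_0)^2+q}{\Omega}.
\]
By (\ref{q}) this is a monic polynomial in $\xi$ of degree $\ell+1$, and it visibly has a double zero at $\xi_0$. Dividing by $(\xi-\xi_0)^2$ gives a resolvent of degree $\ell-1$ for the new potential, with $q$ replaced by $q/(\xi-\xi_0)^2$.

If $\ell=2$, repeat the step at $\nu^2$, or just cancel the factor $\xi-\nu^2$ if the new resolvent contains it. We end with $\Omega=1$ and $q=\xi$, that is, with $S=0$. Each step is undone by the Darboux map of $1/\psi_0$. So by Crum's formula \cite{Crum}, $S=-(\log\tau)''$, where $\tau$ is either $s_1=\sin(\frac\theta2+\varphi_1)$ or the Wronskian of $s_1$ and $s_2=\sin(\nu\theta+\varphi_2)$.

The choice $\tau=s_1$ gives type 1. In the Wronskian we rotate so that $\varphi_2=0$ if $\nu=1$, and $\varphi_1=\varphi_2=\varphi/2$ if $\nu=\frac32$. Up to a constant factor this gives the two functions (\ref{tau}). The excluded values $\eta=0,\infty$ and $\sin\varphi=0$ give type 1.

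\emph{The converse.} If $S$ is of type 1, choose $\gamma\neq0$ with $\cS\gamma$ constant and take $\Theta=-\gamma$. Then $\Gamma=\zeta\gamma+\cS\gamma$ satisfies (\ref{Gamma}).

For (\ref{tau}) take $\gamma=-\cos\theta$ and $v=(\nu+\frac12)\cos\theta-\tau'\sin\theta/\tau$. Then $v''+v=\cS\gamma$ by (a). Explicitly,
\begin{align*}
\nu=1:\quad& v=\frac{3(\eta\cos^3\frac\theta2-\sin^3\frac\theta2)}{2\tau},& v'&=-\frac{9\eta}8\,\frac{s_2^2}{\tau^2},\\
\nu=\tfrac32:\quad& v=\frac{2\sin(\theta+\varphi)-\sin2\theta}{\tau},& v'&=4\sin\varphi\,\frac{s_2^2}{\tau^2}.
\end{align*}
Let $Q$ be the monic second order operator that annihilates $s_1$ and $s_2$. By Crum's formula $Qe^{\pm ik\theta}$ solve (\ref{sch}), so their product $\Omega$ is a resolvent of degree two. At $k=\frac12$ both are nonzero multiples of $s_2/\tau$. Hence $v'=c\,\Omega|_{\xi=1/4}$ for a constant $c$. This gives the last equation of (\ref{Gamma}), so $K_1\Gamma=0$. Choose $\chi$, polynomial in $\xi$, with $\chi'=c\Omega$ and $\chi|_{\zeta=0}=v$. Then $\Theta=(\chi-\Gamma)/\zeta$ is affine in $\xi$, and $K_0\Theta=\Gamma$.
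\end{proof}

In terms of $2\theta$, $S/4$ and $\xi/4$, the operators $K_0$ and $K_2$ become $16K_0$ and $16K_1$. Since $h$ is independent of $\xi$, Lemma \ref{key} also gives
\begin{equation}\label{double}
K_0h=2u_2\neq0,\quad K_2u_2=0\quad\Longrightarrow\quad S\text{ is of type }2.
\end{equation}
Conversely, every $S$ of type 2 admits such a pair, with $h$ a second harmonic.

\subsection{The case $R=a/r$ with $a\ne0$}

\emph{Claim: $u_2=u_3=0$.} Suppose not. We first show that $S$ is a rational function of $e^{i\theta}$, bounded as $\operatorname{Im}\theta\to+\infty$.

If $f=0$, then $u_3=0$ and this follows from (\ref{double}). If $f_3=0$ and $f\ne0$, then $u_3$ is independent of $\xi$. Fact (b), applied to $u_3$, or to $f$ if $u_3=0$, gives $S=\alpha/g'^2$ for a harmonic $g$. If $f_3\neq0$, the coefficient of $\xi$ in $K_3K_1f=0$ is, by (a),
\[
0=(\partial^2+9)\cS f+\cS(f''+f)=(\partial^2+9)(\partial^2+1)(f'T).
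\]
So $T$ is a trigonometric polynomial of degree at most three divided by $f'$, and $S$ is again as stated.

The coefficient of $\xi$ in $K_0u_0=-au_1$ gives $u_0'=d(\xi+S)+a\gamma'+\text{const}$. Thus $u_0'$ is rational in $e^{i\theta}$ and is $O(e^{\operatorname{Im}\theta})$. By (\ref{chain}) the same holds in turn for $u_1,u_2,u_3$. But the last nonzero $u_n$ satisfies $K_nu_n=0$, so by (b) it grows like $e^{n\operatorname{Im}\theta}$. Hence $n\le1$, which proves the claim.

If $f\ne0$, then $K_1f=0$ and $S$ is of type 1. If $f=0$, then $u_1\ne0$, and Lemma \ref{key} applies with $\Gamma=u_1$ and $\Theta=-u_0/a$. We obtain
\begin{equation}\label{kepler}
V=\frac ar+\frac{\alpha+\beta\cos\theta}{r^2\sin^2\theta}
\end{equation}
and, for $\hbar\ne0$ and $\tau$ as in (\ref{tau}),
\begin{equation}\label{new}
V=\frac ar-\frac{\hbar^2(\log\tau)''}{r^2}.
\end{equation}
Conversely, for these potentials Lemma \ref{key} supplies the solution $\Phi=\rho\Gamma-a\Theta$, also when $a=0$.

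\subsection{The case $R=br^2$ with $b\neq0$}

By Theorem \ref{radial}, $\Phi=u_2\rho^2+u_0+Eh$ with $u_2\neq0$. Such a $\Phi$ is annihilated by $\cR$, so (\ref{chain}) and (\ref{chainE}) hold with $a=0$. By (\ref{double}), $S$ is of type 2. Renaming the constants,
\begin{equation}\label{osc}
V=br^2+\frac{\alpha}{x^2}+\frac{\beta}{y^2}.
\end{equation}
Conversely, the pair in (\ref{double}) gives the solution $\Phi=u_2\rho^2+Eh$, also when $b=0$.

\subsection{The case $R=0$}

One of $f,u_2,u_1$ is nonzero. If $u_2\ne0$, then (\ref{double}) gives (\ref{osc}) with $b=0$. If $f\ne0$, then $K_1(K_3f)=6K_3u_3=0$. When $K_3f=0$, fact (b) gives the Calogero potential
\begin{equation}\label{calogero}
V=\frac{\alpha}{r^2\sin^23\theta}.
\end{equation}
Conversely, for this potential $f=\cos3\theta$ and $u_3=\frac16K_1f$ solve (\ref{chain}) and (\ref{chainE}).

In all remaining cases $K_1\Gamma=0$ has a nonzero solution affine in $\xi$, namely $u_1$ or $K_3f$. Multiplying it by $\zeta$ if necessary, we may assume $\gamma\ne0$. Conversely, any such $\Gamma$ gives the solution $\Phi=\rho\Gamma$. It remains to solve (\ref{Gamma}).

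Rotate and rescale so that $\gamma=-\cos\theta$. By (a), the second equation of (\ref{Gamma}) says that
\begin{equation}\label{v}
v=T\sin\theta+m\cos\theta
\end{equation}
for a constant $m$ and a suitable primitive $T$ of $S$. Then $K_1\Gamma$ is independent of $\zeta$, and
\[
I_1(\Gamma)=\zeta^3-(2m+\eps)\zeta^2+i_1\zeta+i_0 .
\]
By (c), $i_1'=2\sin\theta\,K_1\Gamma$. So $K_1\Gamma=0$ exactly when $i_1$ is constant.

\emph{Classical case.} Here $i_1=v'^2+v^2-4Sv'\sin\theta$, and the condition is
\begin{equation}\label{classical}
3T'^2\sin^2\theta+2TT'\sin\theta\cos\theta-T^2-2mT'\sin^2\theta=\text{const}.
\end{equation}
In the variable $\tan\theta$ this is equation (4.45) of \cite{TW}, with their $\beta_1=-m$ and their $\beta_2$ absorbed in $T$.

\emph{Quantum case.} Put $w=\cos\theta$. At $\zeta=v_w$ we have $\Gamma'=0$, $\Gamma=v-wv_w$ and $\Gamma''=(1-w^2)v_{ww}$. Evaluating $I_1(\Gamma)$ there gives
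\[
I_1(\Gamma)|_{\zeta=v_w}=v_w(v-wv_w)^2-\eps(1-w^2)^2v_{ww}^2 .
\]
Write the real cubic $I_1(\Gamma)$ as $\prod_{j=1}^3(\zeta-\hbar^2b_j^2)$, and set $z=\sin^2\frac\theta2$ and $v=2\hbar^2\sigma(z)$. The last identity becomes
\begin{equation}\label{sigma}
z^2(z-1)^2\sigma_{zz}^2+\sigma_z\big(2\sigma-(2z-1)\sigma_z\big)^2=\prod_{j=1}^3(\sigma_z+b_j^2),
\end{equation}
and (\ref{v}) gives
\begin{equation}\label{painleve}
V=\frac{\hbar^2}{r^2}\left(\sigma_z+\frac{b_1^2+b_2^2+b_3^2-\frac14-4\sigma\cos\theta}{2\sin^2\theta}\right).
\end{equation}
This is the potential (4.44) of \cite{TW}. If $\sigma_{zz}=0$, then $\cS\gamma=v''+v$ is constant, and we have (\ref{kepler}) with $a=0$.

Conversely, let $\sigma$ be a real solution of (\ref{sigma}) with $\sigma_{zz}\neq0$, for a real cubic on the right, and define $S$ by (\ref{painleve}). Then $I_1(\Gamma)-\prod(\zeta-\hbar^2b_j^2)$ has the form $j_1(\theta)\zeta+j_0(\theta)$, and it vanishes at $\zeta=v_w$. By (c), $j_1'\zeta+j_0'$ vanishes there too. Hence $j_1v_{ww}=0$, so $j_1=0$ and $i_1$ is constant.

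Multiplied by $\sigma_z$, equation (\ref{sigma}) is the $\sigma$-form of the sixth Painlev\'e equation with $b_4=0$. Okamoto's theorem \cite{Ok} (notation as in \cite[\S2.1]{FW}) concerns the Hamiltonian $\mathcal H(P_6,\pi,z)$ defined by
\begin{align*}
z(z-1)\mathcal H={}&P_6(P_6-1)(P_6-z)\pi^2+b_1(b_1+b_3)(P_6-z)\\
&-\big[(b_1+b_2)(P_6-1)(P_6-z)+(b_1-b_2)P_6(P_6-z)+b_3P_6(P_6-1)\big]\pi .
\end{align*}
It states that along its trajectories
\[
\sigma=z(z-1)\mathcal H+b_1b_3z-\tfrac12(b_1b_2+b_1b_3+b_2b_3)
\]
solves the $\sigma$-form, and that every solution with $\sigma_{zz}\ne0$ arises in this way. The coordinate $P_6(z)$ solves the sixth Painlev\'e equation with parameters $\frac12b_3^2$, $-\frac12(b_1+b_2)^2$, $\frac12(b_1-b_2)^2$, $-\frac12b_3(b_3+2)$.

\section{Summary and conclusion}

By Proposition \ref{prop} and Theorem \ref{radial}, the cases of Section 4 exhaust the systems with an independent integral (\ref{Y}). Each solution $\Phi$ constructed there has one of $f,h_2,\gamma$ nonzero, so it does give an independent third order integral. We have proved the following two theorems.

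\begin{theorem}
A classical system in $E_2$ that separates in polar coordinates has a third order integral independent of $H$ and $X$ if and only if its potential belongs to one of four classes: (\ref{kepler}), (\ref{osc}), (\ref{calogero}), or $V=T'(\theta)/r^2$ with $T$ a solution of (\ref{classical}). In the last class the integral can be taken with leading term $L^2p_1$.
\end{theorem}

\begin{theorem}\label{quantum}
A quantum system in $E_2$ that separates in polar coordinates has a third order integral independent of $H$ and $X$ if and only if its potential is (\ref{kepler}), (\ref{osc}), (\ref{calogero}), the Painlev\'e VI potential (\ref{painleve}) with $\sigma_{zz}\neq0$, or one of the potentials (\ref{new}).
\end{theorem}

The potentials (\ref{kepler}) and (\ref{osc}) are the quadratically superintegrable ones of \cite{Fris}. Theorem \ref{quantum} differs from Theorem 3 of \cite{TW} in two places.

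First, the potentials (\ref{new}) with $a\ne0$ are missing there. Their angular parts have three or four poles per period in the complex $\theta$ plane, whereas that of (\ref{kepler}) has at most two. For example, take $\hbar=1$ and $\varphi=\pi/2$. Then $\tau=\cos2\theta-2\sin\theta$ and
\[
V=\frac ar+\frac1{r^2}\left(\frac{12\cos^2\theta}{\tau^2}-\frac{4+2\sin\theta}{\tau}\right).
\]
Here $\Theta'=\xi+S-\sin\theta-\frac94$, and the integral has leading part $L^2p_1+aL^3$.

Second, \cite{TW} lists $V=\hbar^2\wp(\theta)/r^2$ as a further class. Take $\hbar=1$ and $S=\wp(\theta-\theta_0)+s_0$, where $\wp$ has distinct roots $e_1,e_2,e_3$. This $S$ is not trigonometric, so by Section 4.4 an independent integral would give a solution of (\ref{Gamma}) with $\gamma\ne0$. But $\Omega=\xi-2s_0+\wp$ is a resolvent, with $q=\prod_j(\xi-2s_0+e_j)$. Then $q(k^2)$ is not a square, contrary to Lemma \ref{ladder}. So only degenerate Weierstrass functions can occur, and those that do are already covered by Theorem \ref{quantum}.

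\end{document}
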